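\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\title[Supercharacter theories of symmetric and alternating groups]
{Supercharacter theories of symmetric and alternating groups and their double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

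\begin{document}

\begin{abstract}
We classify the supercharacter theories, or equivalently the central Schur rings, of the symmetric and alternating groups of all sufficiently large degrees.
The symmetric group has exactly four.
The alternating group has one for each set of self-conjugate partitions, and one more.
We also classify the supercharacter theories of the double covers.
As a consequence, in large degree every distance-regular normal Cayley graph of a symmetric or alternating group is complete or complete bipartite.
\end{abstract}

\maketitle

\section{Introduction}

In how many ways can the rows and columns of the character table of a finite group \(G\) be merged so that the result still behaves like a character table?
Following Diaconis and Isaacs \cite{DI08}, a \emph{supercharacter theory} of \(G\) is a partition of \(\Irr(G)\) into \emph{cells}, together with a partition of \(G\) into the same number of \emph{superclasses}, such that \(\{1\}\) is a superclass and, for each cell \(X\), the \emph{supercharacter}
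\[
    \sigma_X = \sum_{\chi \in X} \chi(1)\chi
\]
is constant on every superclass.
A cyclic group of prime order \(p\) has one such theory for each divisor of \(p-1\).
By contrast, \(\mathrm{Sp}_6(2)\) has only its ordinary character theory and the theory with two superclasses \cite{BLLW17}.

We answer the question for the symmetric and alternating groups and their double covers, in all sufficiently large degrees.

The question can also be put without characters.
For a partition of \(G\) having \(\{1\}\) as a part, two conditions are equivalent (see \cite{Hen12}, or Lemma~\ref{lem:central}):
\begin{enumerate}[(i)]
\item the parts are the superclasses of a supercharacter theory, necessarily unique;
\item the sums of the parts span a subalgebra of the centre of \(\C G\).
\end{enumerate}
These subalgebras are the \emph{central Schur rings} over \(G\), and they correspond to the \emph{fusions} of the conjugacy class association scheme of \(G\).
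Our theorems therefore classify those objects too.

\subsection{Main theorems}
\label{sub:main}

We begin with the symmetric group.

\begin{theorem}
\label{thm:S}
For all sufficiently large \(n\), the group \(S_n\) has exactly four supercharacter theories. Their superclasses are:
\begin{enumerate}[(i)]
\item \(\{1\}\) and \(S_n \setminus \{1\}\);
\item \(\{1\}\), \(A_n \setminus \{1\}\) and \(S_n \setminus A_n\);
\item the even conjugacy classes and \(S_n \setminus A_n\);
\item the conjugacy classes.
\end{enumerate}
\end{theorem}

A partition is \emph{strict} if its parts are distinct, and its parity is that of a permutation having it as cycle type.
Let \(d_+(n)\) and \(d_-(n)\) count the even and the odd strict partitions of \(n\).
Let \(d_0(n)\) count the strict partitions of \(n\) with all parts odd; this is also the number of self-conjugate partitions of \(n\).

\begin{theorem}
\label{thm:A}
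For all sufficiently large \(n\), the group \(A_n\) has exactly \(2^{d_0(n)}+1\) supercharacter theories.
Except in the theory with two superclasses, every superclass is a conjugacy class of \(A_n\) or of \(S_n\).
\end{theorem}

Write \(\tS_n\) for either Schur double cover of \(S_n\), and \(\tA_n\) for the preimage of \(A_n\).

\begin{theorem}
\label{thm:covers}
For all sufficiently large \(n\), the group \(\tS_n\) has exactly \(2^{d_-(n)}+7\) supercharacter theories, and \(\tA_n\) has exactly \(2^{d_+(n)}+2^{d_0(n)}+2\).
Each is coarse, fine, even or inflated, as defined below.
\end{theorem}

A Cayley graph is \emph{normal} if its connection set is closed under conjugation.
Our theorems solve, for normal graphs on \(S_n\) and \(A_n\) with \(n\) large, the problem of finding the distance-regular Cayley graphs of a family of groups (see \cite{MP07}).

\begin{corollary}
For all sufficiently large \(n\), a connected distance-regular normal Cayley graph of \(S_n\) or \(A_n\) is complete or complete bipartite.
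\end{corollary}

\begin{proof}
By distance-regularity, the sums of the spheres about \(1\) span a subalgebra of the centre, so the spheres are the superclasses of a theory.
Take \(g\) in the connection set and a \(3\)-cycle not commuting with \(g\).
Their commutator is within distance \(2\) of \(1\) and is a nontrivial element of a copy of the simple group \(A_6\).
Hence \(3\)-cycles are at bounded distance from \(1\), and there are \(O(n)\) spheres.
The number of even cycle types grows faster than this.
So the theory has two superclasses or is that of Theorem~\ref{thm:S}(ii).
\end{proof}

The theories being counted are easy to write down from the facts recalled in \S\ref{sec:background}, and we claim no novelty for them.
Let \(z\) be the central involution of a double cover.
\begin{itemize}
\item
A chain of normal subgroups \(1 = N_0 < \dots < N_k = G\) gives a \emph{coarse} theory, with superclasses \(\{1\}\) and \(N_i \setminus N_{i-1}\).
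Its nontrivial supercharacters are the differences of the regular characters of \(G/N_{i-1}\) and \(G/N_i\).
The groups \(A_n, S_n, \tA_n, \tS_n\) have \(1, 2, 2, 4\) coarse theories respectively.
\item
A \emph{fine} theory is obtained from the ordinary character theory as follows.
For \(A_n\), \(\tA_n\) or \(\tS_n\), choose any subset of the partitions counted by \(d_0(n)\), \(d_+(n)\) or \(d_-(n)\) respectively.
For each chosen \(\mu\), merge in pairs the classes of cycle type \(\mu\), using conjugation by an odd element in the first two cases and multiplication by \(z\) in the third.
Merge also the conjugate or associate pairs of characters which differ only on cycle type \(\mu\).
On each side this merges two pairs if \(G=\tA_n\) and \(\mu\) has all parts odd, and one pair otherwise.
The only fine theory of \(S_n\) is the ordinary one.
\item
The \emph{even} theory of \(S_n\) or \(\tS_n\) has as superclasses the even conjugacy classes and the set of all odd elements.
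Its cells are \(\{1\}\), \(\{\sgn\}\) and the sets \(\{\chi, \chi\sgn\}\) for non-linear \(\chi\).
\item
A theory of \(S_n\) or \(A_n\) gives an \emph{inflated} theory of the double cover, in which the spin characters form one additional cell.
Its superclasses are \(\{1\}\), \(\{z\}\) and the preimages of the non-identity superclasses.
\end{itemize}
What has to be proved is that the list is complete.

We use the method by which Wildon \cite{Wil08} and McDowell \cite{McD22} determined characters of these groups from their values on \(l'\)-classes.
One generates class sums by induction on the number of moved points, an idea going back to Kramer \cite{Kra66}, and then separates characters by their central characters.
Our induction for even classes is adapted from that of \cite{McD22}.

In those papers the generating class sums are given in advance.
Here the superclasses are unknown and possibly enormous unions of classes, and the new step is to find a place for the induction to start.
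We do so by a dichotomy.
If some cell containing a non-linear character is positive throughout on a \(3\)-cycle, then the superclass of that \(3\)-cycle consists of elements with many fixed points.
If not, all such cells contain characters of very large degree, and the superclasses of the longest cycles fill almost the whole group.
In both cases a theory which is not coarse has a superclass whose central character values single out the standard character, and this makes the number of moved points constant on even superclasses.

Background is collected in \S\ref{sec:background} and estimates for character values in \S\ref{sec:estimates}.
The dichotomy occupies \S\ref{sec:super}, and the generation results \S\ref{sec:generation}.
These are combined in \S\ref{sec:proofs} to prove the main theorems.
Some exceptional theories in small degree appear in \S\ref{sec:small}.

\subsection{Remarks on earlier classifications}

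The supercharacter theories of cyclic groups are given by the Leung--Man classification of Schur rings \cite{LM96,LM98}.
Those of dihedral groups are found in Lamar's thesis \cite{Lam18}, which also studies natural theories of the alternating groups.
Among simple groups, \cite{BLLW17} finds those with exactly two theories, \cite{AK18} investigates those with three or four, and \cite{HW17} studies central Schur rings over projective special linear groups.
Fusions of other families of association schemes are treated in, for example, \cite{Ban91,Muz92}.
To our knowledge, complete lists for \(S_n\) and \(A_n\) were previously available only in small degrees, by computation.

\subsection{Remarks on the restriction to large degree}

Some restriction on \(n\) is necessary: Theorem~\ref{thm:S} fails for \(n=5\), and all three theorems fail for \(n=6\).
Our proof uses a character bound with unspecified constants and gives no numerical threshold.
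Finitely many degrees thus remain undecided, and we do not know whether \(n \geq 7\) suffices in Theorems~\ref{thm:S} and~\ref{thm:A}.

\section{Characters of the four families of groups}
\label{sec:background}

From now until \S\ref{sec:small}, \(G\) is one of \(S_n\), \(A_n\), \(\tS_n\), \(\tA_n\), and \(n\) exceeds a suitable absolute constant.
Let \(\theta \colon G \to S_n\) be the natural map and \(Z\) its kernel.
Elements of \(G\) inherit a cycle type and a sign through \(\theta\), and \(G^+\) is the subgroup of even elements.
The \emph{support} \(\supp(g)\) is the number of points moved by \(\theta(g)\).
A \emph{long cycle} is an element of type \((n)\) or \((n-1,1)\).
Fix \(t \in G\) with \(\theta(t)\) a \(3\)-cycle, choosing \(t\) of order \(6\) in the double covers.
Its class has size \(2\binom{n}{3}\).

For a character \(\chi\), put \(\hat\chi = \chi/\chi(1)\).
The linear characters of \(G\) are \(1\) and \(\sgn\), which coincide if \(G=G^+\).
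The \emph{standard character} \(\tau\) is irreducible, and
\[
    \hat\tau(g) = 1 - \frac{\supp(g)}{n-1}.
\]

\subsection{Ordinary characters}

Our references are \cite[Chapter~2]{JK84} and \cite[\S I.1, \S I.7]{Mac95}.
Let \(\chi^\la\) be the irreducible character of \(S_n\) labelled by \(\la\); we give the same label to its constituents on \(A_n\).
The restriction to \(A_n\) is irreducible unless \(\la=\la'\).
In that case it has two constituents, both equal to \(\frac12\chi^\la\) except on the cycle type \((h_1,\dots,h_k)\) formed by the principal hook lengths of \(\la\).
On that type \(\chi^\la\) has a value \(\eps=\pm1\), and the constituents have the values
\begin{equation}
\label{eq:split}
    \tfrac12\bigl(\eps \pm \sqrt{\eps h_1 \cdots h_k}\bigr).
\end{equation}
The types arising in this way are the strict partitions with all parts odd, and they index the \(S_n\)-classes which split in \(A_n\).

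Write \(c(x)\) and \(h(x)\) for the content and hook length of a box \(x\) of \(\la\).
We need Frobenius's formulas
\begin{equation}
\label{eq:contents}
    \binom{n}{2}\hat\chi^\la((1\,2)) = \sum_x c(x), \qquad
    2\binom{n}{3}\hat\chi^\la((1\,2\,3)) = \sum_x c(x)^2 - \binom{n}{2},
\end{equation}
and the identity
\begin{equation}
\label{eq:hooks}
    \sum_x h(x)^2 = n^2 + \sum_x c(x)^2.
\end{equation}

The \emph{level} of a character labelled by \(\la\) is \(n - \max(\la_1,\la_1')\).
The characters of level at most \(1\) are \(1\), \(\sgn\), \(\tau\) and \(\tau\sgn\).
For a fixed partition \(\nu\) of \(\ell\) and \(n \geq 2\ell\), the value \(\chi^{(n-\ell,\nu)}(g)\) is given by a \emph{character polynomial}, independent of \(n\), in the numbers \(m_i\) of \(i\)-cycles of \(g\).
It has degree \(\ell\) when \(m_i\) is given degree \(i\), and its coefficient of \(m_1^\ell\) is positive.

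We use one deeper result.

\begin{theorem}[Roichman \cite{Roi96}]
\label{thm:roichman}
There are constants \(b>0\) and \(0<q<1\) such that, for all \(n>4\), all partitions \(\la\) of \(n\) and all \(g \in S_n\),
\[
    |\hat\chi^\la(g)| \leq \max(q,\ \la_1/n,\ \la_1'/n)^{b\supp(g)}.
\]
\end{theorem}

\subsection{Spin characters}
\label{sub:spin}

An irreducible character of a double cover is \emph{spin} if \(z\) acts as \(-1\).
The others are inflated from \(\theta(G)\) and keep their labels and levels.
Facts (S1)--(S5) can be found in \cite{HH92}.
\begin{enumerate}[(S1)]
\item
The elements of type \(\mu\) form two \(\tS_n\)-classes, interchanged by \(z\), if \(\mu\) has all parts odd or is strict and odd.
Otherwise they form one.
An even \(\tS_n\)-class splits into two \(\tA_n\)-classes exactly when its type is strict.
\item
Spin characters are labelled by the strict partitions \(\la\) of \(n\).
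For \(\tS_n\) an odd \(\la\) labels an associate pair \(\chi\), \(\chi\sgn\); for \(\tA_n\) an even \(\la\) labels a conjugate pair; otherwise \(\la\) labels one character.
The members of a pair differ only on type \(\la\).
A character labelled by \(\la\) vanishes on every type, other than \(\la\), which has an even part.
\item
If \(\la\) has \(k\) parts, the degree is \(2^{\lfloor (n-k)/2 \rfloor} g_\la\) or half of this.
Here \(g_\la\), the number of standard shifted tableaux, is \(n!\) divided by the product of the \(n\) shifted hook lengths.
Those in row \(i\) are at most \(2\la_i\).
\item
A spin character which is nonzero on a long cycle has a label with at most three parts.
(This follows from (S2) and Morris's recursion, since removing a bar changes at most two parts.)
\item
Let \(\beta\) be labelled by \((n)\), and let \(g\) have \(k\) cycles, counting fixed points, all of odd length.
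Then \(\hat\beta(g) = \pm 2^{(k-n)/2}\), unless \(G=\tA_n\) and \(k=1\), in which case \(\beta(g) = \frac12\bigl(\pm1 \pm \sqrt{(-1)^{(n-1)/2}n}\bigr)\).
\end{enumerate}
Finally, for a spin character \(\chi\) labelled by \(\la\), the analogue of \eqref{eq:contents} is
\begin{equation}
\label{eq:spincontents}
    2\binom{n}{3}\hat\chi(t) = \sum_i \binom{\la_i+1}{3} - \binom{n}{2}.
\end{equation}
Indeed, with suitable normalisation, the squares of the spin Jucys--Murphy elements add up to \(\binom n2\) plus the class sum of \(t\), and act with eigenvalues \(\binom{c+1}{2}\), where \(c\) runs over the contents of the shifted diagram \cite{Naz97}.

\section{Estimates for character values}
\label{sec:estimates}

\subsection{Class sizes and degrees}

Taking alternate points in each cycle shows that every \(g \in G\) admits a set of points \(\Omega\) with
\begin{equation}
\label{eq:omega}
    \Omega \cap g\Omega = \varnothing \quad\text{and}\quad |\Omega| \geq \supp(g)/3.
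\end{equation}

\begin{lemma}
\label{lem:classsize}
If the class of \(g\) in \(G\) has size at most \(1000^n\), then \(\supp(g) \leq n/2\).
\end{lemma}

\begin{proof}
The conjugates of \(\theta(g)\) by the even permutations of \(g\Omega\) have distinct restrictions to \(\Omega\).
If \(\supp(g)>n/2\), there are at least \(\frac12\lceil n/6\rceil!\) of them, which exceeds \(1000^n\) for large \(n\).
\end{proof}

By \eqref{eq:contents} and \eqref{eq:spincontents}, every irreducible character is rational on \(t\).

\begin{lemma}
\label{lem:degree}
If \(\chi \in \Irr(G)\) and \(\chi(t) \leq 0\), then \(\chi(1)^2 \geq n!/33^n\).
\end{lemma}

\begin{proof}
If \(\chi\) is not spin, then by \eqref{eq:contents} and \eqref{eq:hooks} the squares of its hook lengths sum to at most \(\frac32 n^2\).
If \(\chi\) is spin, then \eqref{eq:spincontents} gives \(\sum_i \la_i^3 \leq 3n^2\), so by (S3) the squares of its shifted hook lengths sum to at most \(12n^2\).
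In either case the inequality of arithmetic and geometric means bounds the product of these squares by \((12n)^n\).
The hook formulas and \(n! \geq (n/e)^n\) now give \(\chi(1)^2 \geq \frac14 n!/(12e)^n\), and \(12e<33\).
\end{proof}

\begin{lemma}
\label{lem:longcycle}
Let \(w \in G\) be a long cycle.
A non-spin irreducible character which is nonzero on \(w\) is labelled by a hook, possibly with the box \((2,2)\) added.
Moreover
\[
    \sum_{\chi\in\Irr(G)} \chi(1)|\chi(w)| \leq 5^n.
\]
\end{lemma}

\begin{proof}
By the Murnaghan--Nakayama rule and the description of the split characters, the label has a hook of length at least \(n-1\), which is the first claim.
Such a character has degree at most \(3^n\), because a standard tableau is determined by which entries lie in the first row, which in the rest of the first column, and which in the box \((2,2)\).
By (S3) and (S4), a spin character which is nonzero on \(w\) has degree at most \(2^{n/2}3^n\).
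Thus the sum has \(O(n^2)\) nonzero terms.
In each of them \(|\chi(w)|^2 \leq |C_G(w)| \leq 2n\), and the bound follows as \(3\sqrt2<5\).
\end{proof}

\subsection{Character ratios}

\begin{lemma}
\label{lem:decay}
There is a constant \(\kappa>0\) such that the following hold for all \(\chi \in \Irr(G)\) and all \(g\in G\), where \(s=\supp(g)\).
\begin{enumerate}[(i)]
\item If \(\chi\) is non-spin of level \(\ell\), then \(|\hat\chi(g)| \leq e^{-\kappa\ell s/n}\).
\item If \(\chi\) is spin, then \(|\hat\chi(g)|^2 \leq 2^{1-\lfloor s/6\rfloor}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put \(\kappa=b(1-q)/2\).
Both \(q\) and \(1-\ell/n\) are at most \(e^{-(1-q)\ell/n}\), so Theorem~\ref{thm:roichman} gives \(|\hat\chi^\la(g)| \leq e^{-2\kappa\ell s/n}\) for the label \(\la\) of \(\chi\).
We have \(\hat\chi(g)=\hat\chi^\la(g)\) except in the situation of \eqref{eq:split}.
There \(k \leq \sqrt n\), so \(|\hat\chi(g)| \leq n^{\sqrt n}|\hat\chi^\la(g)|\).
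Also \(\ell \geq (n-1)/2\) and \(s \geq n-1\), so \(n^{\sqrt n} \leq e^{\kappa\ell s/n}\) for large \(n\).

(ii) Take \(\Omega\) as in \eqref{eq:omega}, and choose \(\lfloor s/6\rfloor\) disjoint transpositions of \(\Omega\).
Let \(E\) be the group of even permutations which are products of some of these, and let \(H=\theta^{-1}(E)\).
In a unitary representation affording \(\chi\), let \(M\) be the mean of the matrices of \(hgh^{-1}\) over \(h\in H\).
Then \(\tr M=\chi(g)\), and the Cauchy--Schwarz inequality gives
\[
    |\hat\chi(g)|^2 \leq \frac{\tr(MM^*)}{\chi(1)} = \frac{1}{|H|}\sum_{h\in H}\hat\chi(h \cdot gh^{-1}g^{-1}).
\]
If \(h \notin Z\), then \(h\) and \(gh^{-1}g^{-1}\) project to disjoint involutions.
The type of their product has a repeated even part, so \(\chi\) vanishes on it by (S2).
The right-hand side is therefore \(1/|E| \leq 2^{1-\lfloor s/6\rfloor}\).
\end{proof}

\begin{lemma}
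\label{lem:large}
Let \(\chi \in \Irr(G)\) be non-linear with \(\chi(t) \neq 0\).
If \(\supp(g)>n/2\), then \(|\chi(g)|<|\chi(t)|\).
For \(G=S_n\) the same holds with a transposition in place of \(t\).
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:contents} and \eqref{eq:spincontents} are integers, so \(|\hat\chi(t)| \geq n^{-3}\).
If \(\chi\) is spin or has level at least \(\sqrt n\), then \(|\hat\chi(g)|<n^{-3}\) by Lemma~\ref{lem:decay}.
Otherwise fewer than \(\sqrt n\) boxes of the label lie outside its first row, or outside its first column.
Then \eqref{eq:contents} gives \(|\hat\chi(t)| = 1-O(n^{-1/2})\), whereas \(|\hat\chi(g)| \leq e^{-\kappa/2}\).
Each step applies equally to a transposition.
\end{proof}

For \(S_n\), the extremal role of \(\tau\) in the next lemma is known from the work of Parzanchevski and Puder \cite{PP20}.
We prove the version we need.

\begin{lemma}
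\label{lem:small}
Let \(\chi\in\Irr(G)\) be spin or of level at least \(2\).
If \(0<\supp(g)\leq n/2\), then \(|\hat\chi(g)|<\hat\tau(g)\).
\end{lemma}

\begin{proof}
Put \(s=\supp(g)\) and \(x=s/n\), so that \(0<x\leq\frac12\) and \(\hat\tau(g)=1-\frac{n}{n-1}x\).

Suppose first that \(\chi\) is non-spin of level \(\ell\).
If \(\ell \geq 3/\kappa\), then Lemma~\ref{lem:decay} and convexity give \(|\hat\chi(g)| \leq e^{-3x} \leq 1-\frac32x\), which suffices.
If \(2\leq\ell<3/\kappa\), then after multiplying by \(\sgn\) if necessary, \(\chi\) is given by one of finitely many character polynomials.
Let \(a>0\) be its coefficient of \(m_1^\ell\).
In passing from \(1\) to \(g\), the variable \(m_1\) drops from \(n\) to \(n-s\), and each other \(m_i\) rises from \(0\) to at most \(s\).
So every monomial other than \(m_1^\ell\) changes by \(O(sn^{\ell-2})\), and
\[
    \chi(1)-\chi(g) = a\bigl(n^\ell-(n-s)^\ell\bigr)+O(sn^{\ell-2}).
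\]
Dividing by \(\chi(1)=an^\ell(1+O(1/n))\) gives \(\hat\chi(g) = (1-x)^\ell+O(x/n)\).
Since \(0\leq(1-x)^\ell \leq 1-\frac32x\), the claim follows.

Now let \(\chi\) be spin.
If \(s\geq24\), then Lemma~\ref{lem:decay} gives \(|\hat\chi(g)| \leq 8^{-1/2} < \hat\tau(g)\).
If \(s<24\), then \(g\) is a non-central element of a subgroup \(\tS_{24}\) or \(\tA_{24}\).
No such element is a scalar in a spin representation of that subgroup: otherwise the perfect group \(\tA_{24}\), which contains \(z\), would act by scalars and hence trivially.
Restricting \(\chi\) shows that \(|\hat\chi(g)|\) is at most an absolute constant less than \(1\), while \(\hat\tau(g)=1-O(1/n)\).
\end{proof}

\section{Character values and superclasses}
\label{sec:super}

Fix a supercharacter theory of \(G\).
For \(K\subseteq G\) write \(s_K=\sum_{g\in K}g\), and let \(\A\) be the span of the sums \(s_K\) of the superclasses.
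Our goal here is Proposition~\ref{prop:support}: unless the theory is coarse, support is constant on even superclasses.

\subsection{Central characters}

For \(\chi\in\Irr(G)\), let \(\omega_\chi\) be the algebra homomorphism recording the scalar by which a central element of \(\C G\) acts.
For a union of classes \(K\) we have \(\omega_\chi(s_K)=\sum_{g\in K}\hat\chi(g)\).
The following facts are standard \cite{DI08,Hen12} and hold for any finite group.

\begin{lemma}
\label{lem:central}
Let \(K\) be a superclass and let \(g\in K\).
\begin{enumerate}[(i)]
\item
The supercharacters form a basis for the functions constant on superclasses.
In particular \(K\) is a union of classes, and an irreducible character which is constant on superclasses is alone in its cell.
\item
\(\A\) is a subalgebra of the centre of \(\C G\).
Irreducible characters \(\chi\) and \(\psi\) share a cell if and only if \(\omega_\chi\) and \(\omega_\psi\) agree on \(\A\).
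\item
If \(\chi\) lies in the cell \(X\), then \(\hat\sigma_X(g)\) is the mean of \(\hat\chi\) over \(K\).
\item
Summing over all cells, \(\sum_X |\sigma_X(g)|^2/\sigma_X(1) = |G|/|K|\).
\end{enumerate}
Conversely, if the sums of the parts of a partition of \(G\) span a subalgebra of the centre, and \(\{1\}\) is a part, then the parts are the superclasses of a unique theory.
\end{lemma}

\begin{proof}
The \(\sigma_X\) are orthogonal, with \(\langle\sigma_X,\sigma_X\rangle=\sigma_X(1)\), so (i) follows by counting dimensions.
Hence the elements \(e_X=|G|^{-1}\sum_h\overline{\sigma_X(h)}\,h\) form a basis of \(\A\).
As \(e_X\) is the sum of the primitive central idempotents of the characters in \(X\), we obtain (ii).
By (ii) the mean of \(\hat\chi\) over \(K\) is the same for all \(\chi\in X\).
Since \(\hat\sigma_X\) is a convex combination of these \(\hat\chi\), and is constant on \(K\), we obtain (iii).
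Part (iv) is Parseval's identity for the indicator function of \(K\).

For the converse, any unital subalgebra of the centre has a basis of idempotents \(e_X\), for a unique partition of \(\Irr(G)\) into sets \(X\).
These sets are the required cells.
\end{proof}

\subsection{Isolating the standard character}

\begin{proposition}
\label{prop:dichotomy}
If the theory is not coarse, then there is a superclass, not contained in \(Z\), all of whose elements have support at most \(n/2\).
\end{proposition}

\begin{proof}
Call a cell \emph{linear} if it is \(\{1\}\) or \(\{\sgn\}\).
As \(\{1\}\) is a cell, every other cell contains a non-linear character.

Suppose some non-linear cell \(X\) has \(\chi(t)>0\) for all \(\chi\in X\).
If \(\supp(g)>n/2\), then \(|\chi(g)|\leq\chi(t)\) for all \(\chi\in X\), with strict inequality for non-linear \(\chi\), by Lemma~\ref{lem:large}.
Thus \(|\sigma_X(g)|<\sigma_X(t)\), and the superclass of \(t\) has the required property.

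Otherwise, Lemma~\ref{lem:degree} gives \(\sigma_X(1)\geq n!/33^n\) for every non-linear cell \(X\).
Let \(m\in\{1,2\}\) be the number of linear cells, and put \(N=G\) if \(m=1\) and \(N=G^+\) if \(m=2\).
Then \(|G:N|=m\), and each superclass lies in a coset of \(N\).
In each coset choose a long cycle \(w\), and let \(K_w\) be its superclass.
By Lemmas~\ref{lem:central}(iv) and~\ref{lem:longcycle},
\[
    \frac{|G|}{|K_w|} = m+\delta, \qquad\text{where}\qquad
    0\leq\delta \leq \frac{33^n}{n!}\Bigl(\sum_X|\sigma_X(w)|\Bigr)^2 \leq \frac{825^n}{n!}.
\]
So \(K_w\) omits at most \(|G|/m-|G|/(m+\delta) \leq |G|\delta \leq 2\cdot825^n\) elements of its coset.
If the superclasses \(K_w\) covered \(G\setminus Z\), the theory would be coarse.
Hence some other superclass meets \(G\setminus Z\).
It has size at most \(2\cdot825^n\), and Lemma~\ref{lem:classsize} applies to each of its elements.
\end{proof}

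\begin{proposition}
\label{prop:support}
If the theory is not coarse, then \(G^+\) is a union of superclasses, and support is constant on each of them.
\end{proposition}

\begin{proof}
Let \(K\) be the superclass provided by Proposition~\ref{prop:dichotomy}, and let \(X\) be the cell of \(\tau\).
If \(\chi\) is spin or of level at least \(2\), then \(|\hat\chi|\leq\hat\tau\) on \(K\), strictly so on \(K\setminus Z\), by Lemma~\ref{lem:small}.
Thus \(\omega_\chi(s_K)\neq\omega_\tau(s_K)\), and \(\chi\notin X\).
Also \(1\notin X\).
Therefore
\[
    \sigma_X=(n-1)\tau\cdot(1+\eps\sgn)+\eta\sgn
\]
with \(\eps,\eta\in\{0,1\}\), both being zero if \(G=G^+\).
If \(\eta=1\), then \(\sigma_X\equiv\sgn \pmod{n-1}\), so \(\sgn\) is constant on superclasses and is alone in its cell, a contradiction.
Hence \(\eta=0\).

It follows that the elements of support \(3\) form a level set of \(\sigma_X\), so their sum \(a\) lies in \(\A\).
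These elements generate \(G^+\).
For large \(k\), the elements appearing in \(1+a+\dots+a^k\) are therefore exactly those of \(G^+\), which is thus a union of superclasses.
On \(G^+\) the supercharacter \(\sigma_X\) is a nonzero multiple of \(\tau\), and so it determines the support.
\end{proof}

\section{Generation of class sums}
\label{sec:generation}

Proposition~\ref{prop:support} shows that, in a theory which is not coarse, the even superclass sums span an algebra with the following property.

\begin{definition}
For \(a\in\C G\), let \(a[k]\) be the sum of those terms of \(a\) whose group element has support \(k\).
A unital subalgebra \(\B\) of \(\C G\) is \emph{support-closed} if \(a[k]\in\B\) for all \(a\in\B\) and all \(k\).
\end{definition}

We show that such an algebra contains all the class sums we need as soon as it contains the first few.
The arguments follow \cite[\S4]{McD22}, with the operation \(a\mapsto a[k]\) removing the unwanted terms which are there controlled by the \(l'\) condition.

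When naming cycle types we now leave out parts equal to \(1\), although they still count towards strictness.
The type formed by the remaining parts of \(\mu\) and \(\nu\) together is \(\mu\sqcup\nu\).

\subsection{Class sums of the symmetric group}

Let \(s_\mu\) be the sum of all permutations of type \(\mu\).

\begin{lemma}
\label{lem:product}
Let \(\mu\) and \(\nu\) be non-identity types, and put \(k=\supp(\mu)+\supp(\nu)\).
\begin{enumerate}[(i)]
\item
If \(k\leq n\), then \((s_\mu s_\nu)[k]\) is a positive multiple of \(s_{\mu\sqcup\nu}\).
\item
If \(\nu=(r)\) and \(k-1\leq n\), then \((s_\mu s_\nu)[k-1]\) is a combination, with positive coefficients, of the \(s_\pi\) for which \(\pi\) arises by adding \(r-1\) to one part of \(\mu\).
\end{enumerate}
\end{lemma}

\begin{proof}
If permutations of types \(\mu\) and \(\nu\) have \(j\) moved points in common, their product has support at most \(k-j\).
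For \(j=0\) it has type \(\mu\sqcup\nu\).
For \(j=1\) the two cycles which meet, of lengths \(a\) and \(r\) say, join into one of length \(a+r-1\), and the support is exactly \(k-1\).
The bounds on \(k\) ensure that each such configuration occurs.
\end{proof}

\begin{theorem}
\label{thm:generation}
Let \(\B\) be a support-closed subalgebra of \(\C S_n\).
\begin{enumerate}[(i)]
\item If \(s_{(2)}\in\B\), then \(s_\mu\in\B\) for every type \(\mu\).
\item If \(s_{(3)},s_{(2,2)}\in\B\), then \(s_\mu\in\B\) for every even type \(\mu\).
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), Lemma~\ref{lem:product}(ii) obtains \(s_{(k)}\) from \((s_{(k-1)}s_{(2)})[k]\) for \(k=3,\dots,n\) in turn, and Lemma~\ref{lem:product}(i) then gives all other types.

For (ii) we induct on \(k=\supp(\mu)\).
The hypothesis covers \(k\leq4\), so let \(k\geq5\).

\smallskip\noindent
\emph{\(\mu\) has one part.}
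Here \(k\) is odd, and \((s_{(k-2)}s_{(3)})[k]\) is a positive multiple of \(s_\mu\).

\smallskip\noindent
\emph{\(\mu=(a,b)\) with \(a>b\) both even.}
The types \((b,b)\) and \((a-b+1)\) are even and have support less than \(k\), and \((s_{(b,b)}s_{(a-b+1)})[k]\) is a positive multiple of \(s_\mu\).

\smallskip\noindent
\emph{\(\mu=(a,a)\) with \(a\) even.}
Here \(a\geq4\), and \((s_{(a,a-2)}s_{(3)})[k]\) is a positive combination of \(s_\mu\) and \(s_{(a+2,a-2)}\).
The latter lies in \(\B\) by the preceding case.

\smallskip\noindent
\emph{All other \(\mu\).}
By splitting off an odd part if there is one, and two even parts if not, we write \(\mu=\nu\sqcup\pi\) with \(\nu\) and \(\pi\) even and of smaller support.
Then \((s_\nu s_\pi)[k]\) is a positive multiple of \(s_\mu\).
\end{proof}

\subsection{Class sums of the double cover}

Let \(\mu\) have all parts odd.
Each permutation of type \(\mu\) has a unique lift of odd order, and these lifts form an \(\tS_n\)-class \(C_\mu\).
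Put \(u_\mu=(1-z)s_{C_\mu}\), the difference of the two \(\tS_n\)-class sums of type \(\mu\).

\begin{theorem}
\label{thm:spingeneration}
Let \(\B\) be a support-closed subalgebra of \(\C\tA_n\).
\begin{enumerate}[(i)]
\item If \(u_\mu,u_\nu\in\B\) and \(\supp(\mu)+\supp(\nu)\leq n\), then \(u_{\mu\sqcup\nu}\in\B\).
\item If \(u_{(3)}\in\B\), then \(u_\mu\in\B\) for every non-identity type \(\mu\) with all parts odd.
\end{enumerate}
\end{theorem}

\begin{proof}
We have \(u_\mu u_\nu=2(1-z)s_{C_\mu}s_{C_\nu}\), so in view of Lemma~\ref{lem:product} we need only rule out cancellation of signs.

The odd-order lifts of two disjoint permutations commute, by uniqueness of such lifts, so their product has odd order.
This proves (i).

For odd \(k\) with \(5\leq k\leq n\), the pairs consisting of a \((k-2)\)-cycle and a \(3\)-cycle with exactly one moved point in common form a single orbit under conjugation by \(S_n\).
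The products of their odd-order lifts therefore lie in a single \(\tS_n\)-class.
So \((u_{(k-2)}u_{(3)})[k]\) is a nonzero multiple of \(u_{(k)}\).
Induction on \(k\), followed by (i), proves (ii).
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

The theories in the statements were constructed in \S\ref{sub:main}.
Fix a theory of \(G\) which is not coarse, and let \(\B\) be the span of its even superclass sums.
By Proposition~\ref{prop:support}, \(\B=\A\cap\C G^+\) is a support-closed algebra containing \(s_{G^+}\).

If \(G\) is \(S_n\) or \(A_n\), then \(s_{G^+}[3]=s_{(3)}\) and \(s_{G^+}[4]=s_{(2,2)}\).
So by Theorem~\ref{thm:generation}(ii),
\begin{equation}
\label{eq:even}
    \text{every even \(S_n\)-class is a union of superclasses.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
By \eqref{eq:even} each even class is a superclass.
If \(\chi\) and \(\psi\) share a cell, their central characters agree on all even class sums, so \(\hat\chi=\hat\psi\) on \(A_n\) and \(\psi\in\{\chi,\chi\sgn\}\).
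Hence \(\{1\}\) and \(\{\sgn\}\) are cells, and the supercharacter of any cell of size \(2\) vanishes on odd elements.

Let \(w\) be an odd long cycle.
Suppose every non-linear character which is alone in its cell vanishes on \(w\).
Then by Lemma~\ref{lem:central}(iv) the superclass of \(w\) has size \(n!/2\), and we have theory (iii).

Otherwise some non-linear \(\chi^\la\) is alone in its cell and nonzero on \(w\).
Since \(w\) is odd, \(\la\neq\la'\).
By Lemma~\ref{lem:longcycle}, \(\la\) is a hook, possibly with the box \((2,2)\) added, so \(\la_1\neq\la_1'\) and the sum of its contents is \(\binom{\la_1}{2}-\binom{\la_1'}{2}\neq0\).
By \eqref{eq:contents}, \(\chi^\la\) is nonzero on transpositions.
It is constant on the superclass \(K\) containing them, so by Lemma~\ref{lem:large} every element of \(K\) has support at most \(n/2\).
All elements of \(K\) are odd, and hence
\[
    \omega_\tau(s_K)>0>\omega_{\tau\sgn}(s_K).
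\]
Thus \(\{\tau\}\) is a cell, and support is constant on every superclass.
Then \(\A\) is support-closed and contains \(s_{S_n}[2]=s_{(2)}\).
By Theorem~\ref{thm:generation}(i) we have theory (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:even} each superclass is a union of \(A_n\)-classes inside one \(S_n\)-class.
The only freedom is whether to merge each of the \(d_0(n)\) pairs of split classes, and these choices give the fine theories.
\end{proof}

For the rest of this section \(G\) is a double cover.
By Proposition~\ref{prop:support}, \(\{z\}\) is a superclass.
So \(z\in\A\), no cell contains both spin and non-spin characters, and multiplication by \(z\) permutes the superclasses.
The images of the superclasses therefore partition \(\theta(G)\), and their sums span the algebra \(\theta(\A)\).
By Lemma~\ref{lem:central} they define a theory of \(\theta(G)\), the \emph{quotient theory}.
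It is not coarse, since support is constant on its even superclasses.
Applying \eqref{eq:even} to it, we see that cycle type is constant on each even superclass of \(G\).

\begin{proposition}
\label{prop:spin}
Either the spin characters form a single cell, or \(u_{(3)}\in\B\).
\end{proposition}

\begin{proof}
Let \(X\) be the cell of a spin character \(\beta\) labelled by \((n)\).
Note that \(\sigma_X(zg)=-\sigma_X(g)\) for all \(g\).
If \(\sigma_X(t)\neq0\), then the two classes of type \((3)\) are distinct superclasses, so \(u_{(3)}\in\B\).
Assume then that \(\sigma_X(t)=0\).
Some \(\chi\in X\) has \(\chi(t)\leq0\), and Lemma~\ref{lem:degree} gives \(\sigma_X(1)\geq n!/33^n\).

We claim that \(\sigma_X\) vanishes on \(G^+\setminus Z\).
If not, choose \(g\in G^+\setminus Z\) of greatest support with \(\sigma_X(g)\neq0\).
Let \(\mu\) be its type and \(K\) its superclass.
By Lemma~\ref{lem:central}(iii), \(\hat\sigma_X(g)\) is the mean of \(\hat\beta\) over \(K\), so \(\mu\) has all parts odd by (S2).
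Since \(K\) and \(zK\) are disjoint, (S1) shows that \(K\) is one class or two classes of equal size.
By (S5) and \(\beta(1)\leq2^{n/2}\), a nonzero mean of \(\hat\beta\) over such a set has absolute value at least \(2^{-n}\).
Lemma~\ref{lem:central}(iv) now gives
\[
    |K|\leq\frac{|G|}{\sigma_X(1)\,|\hat\sigma_X(g)|^2}\leq 2\cdot132^n,
\]
so \(\supp(\mu)\leq n/2\) by Lemma~\ref{lem:classsize}.
In particular \(g\) has several fixed points, so the elements of type \(\mu\) form just two classes, namely \(K\) and \(zK\).
Thus \(u_\mu\in\B\), and \(u_{\mu\sqcup\mu}\in\B\) by Theorem~\ref{thm:spingeneration}(i).
The type \(\mu\sqcup\mu\) is not strict either, so it consists of two classes, and these are superclasses.
On them \(\hat\sigma_X=\hat\beta\neq0\), contrary to the choice of \(g\).
This proves the claim.

It follows that \(\sigma_X\cdot(1+\sgn)\) is a sum of spin characters which vanishes off \(Z\).
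It therefore equals \(r\sum_\chi\chi(1)\chi\) for some \(r>0\), the sum being over all spin characters.
Comparing coefficients, \(r=1_X(\chi)+1_X(\chi\sgn)\) for each spin \(\chi\), where \(1_X\) is the indicator function of \(X\).
One of \((n)\) and \((n-1,1)\) is even, so some spin character has \(\chi=\chi\sgn\).
Hence \(r=2\), and \(X\) contains every spin character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Suppose the spin characters form a single cell.
Then \((1-z)\A\) is spanned by \(1-z\), so \(zK=K\) for every superclass \(K\) outside \(Z\), and the theory is inflated from the quotient theory.
By Theorems~\ref{thm:S} and~\ref{thm:A}, this accounts for \(2\) non-coarse theories of \(\tS_n\) and \(2^{d_0(n)}\) of \(\tA_n\).

Otherwise, Proposition~\ref{prop:spin} and Theorem~\ref{thm:spingeneration}(ii) show that \(\B\) contains every \(u_\mu\).
As cycle type is constant on even superclasses, every even \(\tS_n\)-class is then a union of superclasses.

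Let \(G=\tA_n\).
By (S1) it remains only to decide whether each \(\tS_n\)-class of even strict type is one superclass or two.
Where a type has two \(\tS_n\)-classes, they are interchanged by \(z\) and so behave alike.
The theory is therefore one of the \(2^{d_+(n)}\) fine theories.
Including the two coarse theories, the total is \(2^{d_+(n)}+2^{d_0(n)}+2\).

Let \(G=\tS_n\), so that each even class is a superclass.
If the quotient theory is that of Theorem~\ref{thm:S}(iv), then cycle type is constant on all superclasses, and by (S1) we have one of the \(2^{d_-(n)}\) fine theories.
If it is that of Theorem~\ref{thm:S}(iii), then the set of odd elements is \(K\cup zK\), where \(K\) is the superclass of a lift \(g\) of a transposition.
Every spin character vanishes on \(g\), so no supercharacter separates \(g\) from \(zg\).
Thus \(K=zK\), and we have the even theory.
Including the four coarse theories, the total is \(2^{d_-(n)}+1+2+4\).
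\end{proof}

\section{Further theories in small degree}
\label{sec:small}

We end with the examples which show that \(n\) must be restricted.

\begin{proposition}
The groups \(S_5\), \(S_6\) and \(A_6\), and their double covers, have supercharacter theories other than those counted in the main theorems.
\end{proposition}

\begin{proof}
The character \(\chi^{(3,2)}\) of \(S_5\) has values \(1\), \(1\), \(-1\) on the odd types \((2)\), \((3,2)\), \((4)\).
So merging the classes of types \((2)\) and \((3,2)\), and the characters \(\tau\) and \(\tau\sgn\), gives a fifth theory of \(S_5\).

For \(S_6\) and \(A_6\), the orbit sums of the full automorphism group span a subalgebra of the centre.
The resulting theory merges the types \((3)\) and \((3,3)\), but separates elements of different orders and so is not coarse.

Inflating these theories gives examples for the double covers.
\end{proof}

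\end{document}
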